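\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\O{\mathcal{O}}
\def\MF{{\rm MF}}
\def\MaF{{\rm MaF}}
\def\TMF{{\rm TMF}}
\def\SL{{\rm SL}}
\def\Wit{{\rm Wit}}
\def\cl{{\rm cl}}
\def\ev{{\rm ev}}
\def\odd{{\rm odd}}
\def\Vac{\Phi_0^{2|1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Super tori, lattice sums and the Witten class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berwick-Evans identified holomorphic sections over a stack of constant super tori with cocycles for complexified elliptic cohomology, and showed that a relative $\zeta$-determinant on this stack is the non-holomorphic Witten cocycle. We give short, self-contained proofs of both theorems. The first follows from a change of odd coordinates. The second follows from comparing a lattice sum with an integral that vanishes by rotational symmetry. This one comparison yields the analytic continuation, the value of the determinant and its holomorphic anomaly.
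\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives short proofs of the two main theorems of D.~Berwick-Evans's article~\cite{BE13}, which connect the $2|1$-dimensional sigma model with elliptic cohomology over~$\C$. These theorems belong to the program of S.~Stolz and P.~Teichner~\cite{ST}, and they make precise part of E.~Witten's physical derivation of his genus~\cite{Witten}.

Each proof rests on one observation. First, if the odd part of a constant map from a super torus is multiplied by the square root of the area, then dilations act holomorphically and the equations defining cocycles become the Cauchy--Riemann equations. Second, the $\zeta$-function of the relative determinant is the sum over a lattice of a function with mean zero on circles. We may therefore subtract from each term its average over the surrounding cell without changing the sum. The new series converges absolutely near the point where we need to evaluate it.

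After stating the theorems, we compare our proofs with the original ones (\S\ref{sec:compare}) and with other work on regularized lattice sums (\S\ref{sec:other}).

\subsection{Statement of results}

For a smooth manifold $X$, let $\Vac(X)$ be the stack of \emph{classical vacua}: super tori with a map to $X$ that factors through $\R^{0|1}$. It carries a line bundle $\omega^{1/2}$. We write $\Gamma$ for sections and $\O$ for holomorphic sections; the definitions are recalled in~\S\ref{sec:vacua}. Let $\MF$ and $\MaF$ be the graded rings of weak modular forms and weak Maass forms (\S\ref{sec:background}).

\begin{thm}[{\cite[Theorem 1.1]{BE13}}]\label{thm:model}
There are natural isomorphisms of sheaves of graded $\C$-algebras
\begin{align*}
\Gamma(\Vac(-);\omega^{\bullet/2})&\cong\bigoplus_{i+j=\bullet}\Omega^j_\cl(-;\MaF^i),\\
\O(\Vac(-);\omega^{\bullet/2})&\cong\bigoplus_{i+j=\bullet}\Omega^j_\cl(-;\MF^i),
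\end{align*}
the second being the restriction of the first. Consequently the holomorphic sections are a differential cocycle model for $\TMF\otimes\C$ in the sense of~\cite{HS}.
\end{thm}

Now give $X$ a Riemannian metric with curvature 2-form $R$, and let $n=\dim X$. The closed $4k$-forms $P_k=\frac12\Tr\,(R/2\pi i)^{2k}$ represent the sums of the $2k$th powers of the Pontryagin roots. In particular, $P_1$ is the first Pontryagin form $p_1$. For any closed 4-form $p$, set
\begin{equation}\label{eq:W}
W(p)=\exp\Big(\frac{E_2^*\,p}{2(2\pi i)^2}+\sum_{k\ge2}\frac{E_{2k}\,P_k}{2k(2\pi i)^{2k}}\Big),
\end{equation}
where $E_2^*$ and $E_{2k}$ are Eisenstein series. By Theorem~\ref{thm:model} this is a function on $\Vac(X)$. The \emph{non-holomorphic Witten cocycle} is $\Wit^*(X)=W(p_1)$, and the modular and holomorphic \emph{Witten cocycle} is $W(0)$; see~\cite{Zagier88} for this form of the characteristic series. A \emph{rational string structure} is a 3-form $H$ with $dH=-p_1$.

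The metric also determines a family of kinetic operators $\Delta^{2|1}_X$ over $\Vac(X)$, with flat counterpart $\Delta^{2|1}_n$ (\S\ref{sec:operators}).

\begin{thm}[{\cite[Theorem 1.3]{BE13}}]\label{thm:det}
Let $X$ be a Riemannian manifold.
\begin{enumerate}
\item The relative $\zeta$-super determinant is a function on $\Vac(X)$, namely
\[
\frac{\sdet_\zeta(\Delta^{2|1}_X)}{\sdet_\zeta(\Delta^{2|1}_n)}=\Wit^*(X).
\]
\item A path of metrics gives a concordance $\Wit^*(X\times\R)$ between the functions attached to its endpoints.
\item $\Wit^*(X)$ is concordant to the Witten cocycle if and only if $X$ admits a rational string structure. Each such structure $H$ determines a concordance $W_H$ from $\Wit^*(X)$ to $\Wit_H(X)=W(0)\in\O(\Vac(X))$.
\end{enumerate}
\end{thm}

We prove slightly more in (3): without a rational string structure, $\Wit^*(X)$ is not concordant to any holomorphic function. Neither compactness nor an orientation of $X$ is used.

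\subsection{Comparison with the original proofs}\label{sec:compare}

The statements and the objects in them are due to Berwick-Evans. So are several steps that we keep: the power of the area in the isomorphism, the use of Fourier modes, and the formulas for the concordances.

For Theorem~\ref{thm:model} our gain is one of economy. The original proof first constructs groupoid presentations of two stacks, dividing the isometry group by the lattice. We need only know that three kinds of isometry generate the rest, and then a single substitution settles both isomorphisms. That odd translations detect closed forms is the basic observation of~\cite{HKST}.

The main simplification is in Theorem~\ref{thm:det}. The original proof expands the $\zeta$-function in powers of the curvature, treats order zero, order two and the higher orders separately, and differentiates the series termwise. At order two it relies on the theory of Hecke's series $E_2^*$, which it takes as known. Here Lemma~\ref{lem:sum} treats all orders together, and no lattice sum is differentiated in~$s$. The proof of the lemma uses the mean value theorem and one integral around a circle. The facts about $E_2^*$ come out as a special case, so they are no longer an input.

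\subsection{Relation to other regularizations}\label{sec:other}

Berwick-Evans developed the cocycle model further in~\cite{BE21}. In~\cite{BE19} he obtained the Witten class from an ordered, conditionally convergent product of Pfaffians, with the string structure serving as descent data for the non-modular series $E_2$. M.~Coloma, D.~Fiorenza and E.~Landi~\cite{CFL} use a regularized equivariant Euler class that involves a choice of arguments for the lattice vectors. K.~Costello~\cite{Costello} obtains the class from Feynman diagrams. These constructions use regularizations different from the one in Theorem~\ref{thm:det}.

Continuing a series by subtracting an integral is a classical device. Formula~\eqref{eq:hecke} below is due to E.~Hecke~\cite{Hecke}. Its usual proof~\cite[\S2.3]{Zagier08} subtracts a line integral from each row of the lattice, and then balances a zero of that integral against the pole of the Riemann $\zeta$-function. We subtract an area integral, which simply vanishes. The dependence of $\sum\lambda^{-2}$ on the shape of the region of summation is familiar from dipole sums~\cite{Rayleigh}, and D.~Romik and R.~Scherer~\cite{RS} express it as an integral. Lemma~\ref{lem:sum} is in this tradition; what we add is its use for the whole determinant.

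\subsection{Notation and background}\label{sec:background}

Functions and forms are complex valued, also on super manifolds. Functions on $\Pi TX=\underline{\sf SMfld}(\R^{0|1},X)$ are differential forms on $X$, and $\deg$ multiplies a $j$-form by $j$.

\subsubsection{Modular forms}
Let $L$ be the manifold of pairs $\Lambda=(\ell,\ell')$ of nonzero complex numbers with $\im(\ell/\ell')>0$. We also write $\Lambda$ for the lattice they generate, $\sum'$ for a sum over its nonzero vectors, and
\[
v=(\ell\bar\ell'-\bar\ell\ell')/2i
\]
for the area of $\C/\Lambda$. The space $\MaF^i$ consists of the smooth $\SL_2(\Z)$-invariant functions on $L$ with $F(\mu^2\Lambda)=\mu^iF(\Lambda)$ for $\mu\in\C^\times$, and $\MF^i$ consists of the holomorphic ones. A differential form with values in one of these spaces is a form on $X$ that depends smoothly on $\Lambda$ and has the stated properties in $\Lambda$. This is the meaning we give to $\Omega_\cl\otimes\MF$ in~\cite{BE13}. As there, $\TMF\otimes\C$ is ordinary cohomology with coefficients in $\MF$; see also Remark~\ref{rmk:cusp}.

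The Eisenstein series are
\[
E_k=\sum_{m\in\Z}\ \sideset{}{'}\sum_{m'\in\Z}(m\ell+m'\ell')^{-k}\quad(k\ge2),\qquad
E_2^*=\lim_{s\to0^-}\sideset{}{'}\sum_{\lambda\in\Lambda}\lambda^{-2}|\lambda|^{2s}.
\]
For $k\ge3$ the first sum converges absolutely, so $E_k\in\MF^{-2k}$. The series $E_2$ is holomorphic because $\sum_{m'}(w+m')^{-2}=\pi^2/\sin^2\pi w$. In \S\ref{sec:sum} we show that the limit $E_2^*$ exists and lies in $\MaF^{-4}$.

\subsubsection{Concordance}
A \emph{concordance} between two sections of a sheaf over $X$ is a section over $X\times\R$ that restricts to them at $t=0$ and $t=1$. If a closed form $\alpha$ is a concordance from $\alpha_0$ to $\alpha_1$, then
\begin{equation}\label{eq:stokes}
\alpha_1-\alpha_0=d\int_0^1\iota_{\partial_t}\alpha\,dt.
\end{equation}
Conversely, $\alpha_0+d(t\beta)$ is a concordance from $\alpha_0$ to $\alpha_0+d\beta$. Both statements hold for forms with values in $\MF^i$ or $\MaF^i$.

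\section{Classical vacua and cocycles for $\TMF\otimes\C$}

We recall the definitions from~\cite{BE13} and then prove Theorem~\ref{thm:model}.

\subsection{Super tori and their sections}\label{sec:vacua}

The group $G=\E^{2|1}\rtimes\C^\times$ of translations and dilations acts on $\R^{2|1}$ by
\begin{equation}\label{eq:action}
(z,\bar z,\theta)\mapsto(a+\mu^2z,\ \bar a+\bar\mu^2\bar z+\epsilon\bar\mu\theta,\ \epsilon+\bar\mu\theta).
\end{equation}
Here $(a,\bar a,\epsilon)$ and $(\mu,\bar\mu)$ are $S$-points of $\E^{2|1}$ and $\C^\times$, for a super manifold~$S$. An $S$-point $\Lambda$ of $L$ acts by even translations on $S\times\R^{2|1}$, and the quotient $T_\Lambda$ is a family of super tori. An \emph{isometry} of such families is an isomorphism over $S$ that is locally of the form~\eqref{eq:action}.

\begin{defn}
A \emph{vacuum} over $S$ is a pair $(\Lambda,\phi)$, where $\phi\colon T_\Lambda\to X$ factors through $S\times\R^{0|1}$. A morphism $(\Lambda,\phi)\to(\tilde\Lambda,\tilde\phi)$ is an isometry $h$ with $\tilde\phi\circ h=\phi$. The associated stack is $\Vac(X)$, and $\omega^{1/2}$ is the line bundle whose cocycle is the dilation part $\mu$ of $h$.
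\end{defn}

Thus a section of $\omega^{k/2}$ assigns to each vacuum a function $f(\Lambda,\phi)$ on its base, compatibly with base change, in such a way that
\begin{equation}\label{eq:section}
f(\tilde\Lambda,\tilde\phi)=\mu^kf(\Lambda,\phi)
\end{equation}
for every morphism. Write $\phi=x+\theta\psi$, with $(x,\psi)$ an $S$-point of $\Pi TX$. By the Yoneda lemma, an assignment compatible with base change is a function $f(\Lambda,x,\psi)$ on $L\times\Pi TX$, that is, a form on $X$ depending smoothly on $\Lambda$.

\begin{defn}
A section $f$ is \emph{holomorphic} if
\begin{equation}\label{eq:holo}
\Big(2\bar\ell\partial_{\bar\ell}-\frac{\bar\ell\ell'}{\bar\ell\ell'-\bar\ell'\ell}\deg\Big)f=0,\qquad
\Big(2\bar\ell'\partial_{\bar\ell'}+\frac{\bar\ell'\ell}{\bar\ell\ell'-\bar\ell'\ell}\deg\Big)f=0.
\end{equation}
\end{defn}

\subsection{The proof of Theorem~\ref{thm:model}}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
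Locally on $S$, an isometry lifts to the universal covers. The parameters in~\eqref{eq:action} are determined by the germ of the map, and the fibers are connected, so the lift is a single element of $G(S)$. Conjugation by this element multiplies even translations by $\mu^2$ and must match the deck groups. Hence $\tilde\Lambda$ is an oriented basis of the lattice $\mu^2\Lambda$. It follows that \eqref{eq:section} holds for all morphisms exactly when it holds for changes of basis, dilations and translations. These send $(\Lambda,x,\psi)$ to
\[
(\gamma\Lambda,x,\psi),\qquad(\mu^2\Lambda,x,\bar\mu^{-1}\psi),\qquad(\Lambda,x-\epsilon\psi,\psi)
\]
respectively, where $\gamma\in\SL_2(\Z)$.

Now use the odd coordinate $\xi=(4\pi v)^{1/2}\psi$ and write $f(\Lambda,x,\psi)=\alpha(\Lambda,x,\xi)$. In terms of forms,
\begin{equation}\label{eq:kappa}
f=\kappa\alpha,\qquad\kappa=(4\pi v)^{\deg/2}.
\end{equation}
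Each condition on $f$ becomes a condition on the $j$-form components $\alpha_j$.
\begin{enumerate}
\item A change of basis fixes $v$, so it requires $\alpha_j(\gamma\Lambda)=\alpha_j(\Lambda)$.
\item A dilation multiplies $v^{1/2}$ by $\mu\bar\mu$ and hence $\xi$ by $\mu$. So it requires $\alpha_j(\mu^2\Lambda)=\mu^{k-j}\alpha_j(\Lambda)$.
\item A translation changes $f$ to $f-\epsilon\,df$. Since $\epsilon$ may be an independent odd coordinate on $S$, it requires $d\alpha_j=0$.
\item The coefficients of $\deg$ in~\eqref{eq:holo} are $-\bar\ell\partial_{\bar\ell}\log v$ and $-\bar\ell'\partial_{\bar\ell'}\log v$. So the two operators are $2\bar\ell\,\kappa\partial_{\bar\ell}\kappa^{-1}$ and $2\bar\ell'\kappa\partial_{\bar\ell'}\kappa^{-1}$, and \eqref{eq:holo} says that $\alpha_j$ is holomorphic in $\Lambda$.
\end{enumerate}
Conditions (1)--(3) say that $\alpha_j\in\Omega^j_\cl(X;\MaF^{k-j})$, and (4) replaces $\MaF$ by $\MF$. The map $\kappa$ is an algebra automorphism that commutes with pullback in $X$. This gives both isomorphisms of sheaves.

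Finally, the homotopy operator of the Poincar\'e lemma preserves forms with values in $\MF^i$, so these forms are a fine resolution of the constant sheaf $\MF^i$. Holomorphic sections of $\omega^{k/2}$ therefore surject onto $\bigoplus_{i+j=k}H^j(X;\MF^i)$, and by~\eqref{eq:stokes} the fibers are the concordance classes. This is the assertion about differential cocycles.
\end{proof}

\begin{rmk}\label{rmk:cusp}
Following~\cite{BE13}, we have put no condition on $\MF$ at the cusp. To get exactly the coefficient ring $\pi_*\TMF\otimes\C$, require on both sides that $\alpha$ be meromorphic at the cusp, with pole order locally bounded on $X$. The proof is unchanged. The constant $4\pi$ in~\eqref{eq:kappa} does not appear in~\cite{BE13}; it lets us keep the usual normalization of Pontryagin forms below.
\end{rmk}

\section{The relative determinant and the Witten class}

We recall the kinetic operators, prove the lemma that evaluates their relative determinant, and deduce Theorem~\ref{thm:det}.

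\subsection{The kinetic operators}\label{sec:operators}

A section of $\phi^*TX$ over a super torus has an even and an odd component, each a section of $x^*TX$ over the ordinary torus. On components orthogonal to the constants, $\Delta^{2|1}_X$ is defined by
\[
\Delta_X^\ev=-\nabla_{\partial_{\bar z}}\nabla_{\partial_z}+\tfrac12\mathcal R(D,D)\nabla_{\partial_z},\qquad\Delta_X^\odd=\nabla_{\partial_z}.
\]
Here $\nabla$ and $\mathcal R$ are the pullbacks of the Levi-Civita connection and its curvature, and $D=\partial_\theta+\theta\partial_{\bar z}$. For a vacuum, $x$ is constant along the torus and $D\phi=\psi$. Over $L\times\Pi TX$ we therefore have
\begin{equation}\label{eq:operators}
\Delta_X^\ev=-\partial_{\bar z}\partial_z+R\,\partial_z,\qquad\Delta^\odd_X=\partial_z,
\end{equation}
acting on $T_xX$-valued functions of mean zero on $\C/\Lambda$. In this formula $R$ is a skew-symmetric matrix of even nilpotent functions on $\Pi TX$. Its odd powers are traceless, and for this reason its sign convention will not matter. The operator $\Delta_n^{2|1}$ is obtained by replacing $T_xX$ with $\R^n$ and $R$ with $0$.

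The $\zeta$-function of an operator is the continuation of $\Tr\Delta^s$ from $\re s\ll0$, with powers expanded in the nilpotent variables. Its $\zeta$-determinant is $\exp\zeta'(0)$, and $\sdet_\zeta$ is the square root $\exp\frac12\zeta'(0)$ for the odd part divided by the same expression for the even part. The odd parts of $\Delta_X^{2|1}$ and $\Delta_n^{2|1}$ both consist of $n$ copies of $\partial_z$, so they cancel. Thus
\begin{equation}\label{eq:ratio}
\frac{\sdet_\zeta(\Delta^{2|1}_X)}{\sdet_\zeta(\Delta^{2|1}_n)}=\exp\big(-\tfrac12\zeta_{\rm rel}'(0)\big),\qquad\zeta_{\rm rel}=\zeta_X^\ev-\zeta_n^\ev.
\end{equation}
We will see that $\zeta_{\rm rel}$ is holomorphic near $0$. So the numerator is defined along with the flat denominator, and the value of the latter is never needed.

\subsection{A lattice sum minus an integral}\label{sec:sum}

\begin{lem}\label{lem:sum}
Let $g_s(z)=\sum_{k=2}^Nc_k(s)z^{-k}$, where the $c_k$ are entire functions with values in a finite-dimensional vector space. The series
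\[
Z(s)=\sideset{}{'}\sum_{\lambda\in\Lambda}|\lambda|^{2s}g_s(\lambda),\qquad\re s<0,
\]
extends holomorphically to $\re s<\frac12$, and
\[
Z(0)=\sum_{k=2}^Nc_k(0)E_k-\frac{\pi\bar\ell'}{v\ell'}\,c_2(0).
\]
\end{lem}

\begin{proof}
Replacing $\Lambda$ by $u^{-1}\Lambda$ and $c_k$ by $u^{-k}c_k$, with $|u|=1$, changes neither side. So assume that $\ell'>0$. Choose $r>0$ smaller than the length of every nonzero lattice vector. Let $f_s(z)=|z|^{2s}g_s(z)$ for $|z|>r$, and $f_s(z)=0$ otherwise. With $Q$ the period parallelogram centered at $0$, put
\[
\delta_s(\lambda)=f_s(\lambda)-\frac1v\int_{\lambda+Q}f_s\,dx\,dy,\qquad\lambda\in\Lambda.
\]
Each $\delta_s(\lambda)$ is entire in $s$. The gradient of $f_s$ is $O(|z|^{2\re s-3})$ at infinity, locally uniformly in $s$, so the mean value theorem gives $\delta_s(\lambda)=O(|\lambda|^{2\re s-3})$. Hence $\sum_\lambda\delta_s(\lambda)$ converges absolutely and is holomorphic for $\re s<\frac12$. For $\re s<0$ the function $f_s$ is integrable, and it has mean zero on each circle about the origin. There $\sum_\lambda\delta_s(\lambda)=Z(s)$, so we have found the continuation.

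At $s=0$, sum row by row. The cells of a row $m\ell+\Z\ell'$ fill a horizontal strip. Both the sum of $f_0$ over the row and its integral over the strip converge absolutely. Let $\Psi$ be the primitive of $g_0$ that vanishes at infinity. The integral of $f_0$ along a horizontal line is $0$ if the line misses the circle $|z|=r$. It is $\Psi(z_-)-\Psi(z_+)$ if the line enters the circle at $z_-$ and leaves at $z_+$. Integrating over the height of the line, we get
\[
Z(0)=\sum_kc_k(0)E_k+\frac1v\oint_{|z|=r}\Psi\,dy,
\]
with the circle oriented counterclockwise. Finally,
\[
\oint_{|z|=r}\Psi\,dy=\sum_{k=2}^N\frac{c_k(0)\,r^{2-k}}{1-k}\int_0^{2\pi}e^{i(1-k)t}\cos t\,dt=-\pi c_2(0).\qedhere
\]
\end{proof}

For $g_s(z)=z^{-2}$, the lemma shows that the limit $E_2^*$ exists and that
\begin{equation}\label{eq:hecke}
E_2^*=E_2-\frac{\pi\bar\ell'}{v\ell'}.
\end{equation}
By its definition $E_2^*$ is independent of the basis and homogeneous of degree $-2$ in $\Lambda$, and by~\eqref{eq:hecke} it is smooth. So $E_2^*\in\MaF^{-4}$. Formula~\eqref{eq:hecke} also gives $\partial_{\bar\ell}E_2^*=i\pi\bar\ell'/(2v^2)\neq0$.

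\subsection{The proof of Theorem~\ref{thm:det}}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
(1) The nontrivial characters of $\C/\Lambda$ are $\exp(\pi(\lambda\bar z-\bar\lambda z)/v)$ for $0\ne\lambda\in\Lambda$. On the corresponding Fourier mode, the operator $\Delta_X^\ev$ of~\eqref{eq:operators} is the matrix
\[
\Big(\frac{\pi|\lambda|}{v}\Big)^2\Big(1-\frac A\lambda\Big),\qquad A=\frac{vR}{\pi}=\frac{\kappa R}{4\pi^2}.
\]
Since $A$ is nilpotent and traceless,
\[
g_s(z)=\frac1s\Tr\big((1-A/z)^s-1\big)
\]
is a polynomial in $s$ and $z^{-1}$ that is divisible by $z^{-2}$. At $s=0$ it equals $\Tr\log(1-A/z)=-\sum_k\Tr(A^k)z^{-k}/k$. Apply Lemma~\ref{lem:sum} to $g_s$ at each point of $L\times X$. We have $\zeta_{\rm rel}(s)=s\,(\pi/v)^{2s}Z(s)$, so $\zeta_{\rm rel}$ is holomorphic near $0$ and
\[
\zeta_{\rm rel}'(0)=Z(0)=-\frac{\Tr A^2}{2}E_2^*-\sum_{k\ge2}\frac{\Tr A^{2k}}{2k}E_{2k}.
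\]
Now $\Tr A^{2k}=2\,\kappa P_k/(2\pi i)^{2k}$, so the ratio~\eqref{eq:ratio} is $\kappa W(p_1)$. By~\eqref{eq:kappa}, this is the function on $\Vac(X)$ corresponding to $W(p_1)=\Wit^*(X)$.

(2) Reparametrize the path of metrics $h_t$ so that it is constant for $t\le\frac13$ and for $t\ge\frac23$. Near $t=0$ and $t=1$, the metric $h_t+dt^2$ on $X\times\R$ is a product, with curvature $R\oplus0$. So the determinant $\Wit^*(X\times\R)$ restricts there to the functions attached to $h_0$ and $h_1$.

(3) Given $H$, the closed form $p_1+d(tH)$ on $X\times\R$ restricts to $p_1$ at $t=0$ and to $0$ at $t=1$. Take $W_H=W(p_1+d(tH))$, with the forms $P_k$ in~\eqref{eq:W} pulled back from $X$.

Conversely, suppose that $\Wit^*(X)$ is concordant to a holomorphic function. Theorem~\ref{thm:model} and~\eqref{eq:stokes}, in form degree four, give $E_2^*\,p_1=\beta+d\eta$ with $\beta$ holomorphic and $\eta$ smooth in $\Lambda$. Therefore $(\partial_{\bar\ell}E_2^*)\,p_1=d(\partial_{\bar\ell}\eta)$. The coefficient is nonzero, so $p_1$ is exact.
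\end{proof}

\subsection{The string line bundle}

Theorem 1.6 of~\cite{BE13} recasts part (3) in terms of a line bundle, and we indicate how it fits in. Let $W^{\rm hol}(p)$ be given by~\eqref{eq:W} with $E_2$ in place of $E_2^*$. By~\eqref{eq:hecke},
\[
W^{\rm hol}(p)=e(p)\,W(p),\qquad e(p)=\exp\Big(-\frac{\bar\ell'\,p}{8\pi v\ell'}\Big).
\]
The transformation law of $e(p)$ defines a line bundle $\mathcal Str(p)$ on $\Vac(X)$, of which $W^{\rm hol}(p)$ is a holomorphic section. For $p=p_1$ these are the string line bundle and the non-modular Witten cocycle. Taking $p=p_1+d(tH)$ gives a concordance from this pair to the trivial bundle with the section $\Wit_H(X)$.

For the converse one must keep $e(p)$ as part of the data, because it is a nowhere vanishing section and so always trivializes the bare line bundle. The proof in~\cite{BE13} does this implicitly. A concordance through pairs $(\mathcal Str(p),e(p))$ is a concordance of the closed form $p$. By~\eqref{eq:stokes}, one from $p_1$ to $0$ exists exactly when $X$ has a rational string structure.

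\end{document}
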